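\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\fsf}{\mathsf{f}}
\newcommand{\Hm}{\mathbf{H}}

\begin{document}

\title{The Throughput-Outage Capacity of\\ Wireless One-Hop Caching Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a device-to-device (D2D) network in which every node stores $M$ files' worth of data from a library of $m$ files and transmits only functions of its own cache. The channel has path loss exponent $\alpha>2$, Gaussian noise and fast phase fading known to all nodes. For heavy-tailed requests and any fixed outage probability, we show that the best per-user throughput over all codes is $\Theta(\log(1+P(m/M)^{1-\alpha/2}))$, uniformly in the transmit power $P\geq1$. For $\alpha<3$ the same upper bound holds with arbitrary relaying, so one hop attains the capacity of the unrestricted network within a constant factor. The scheme stores distributed zero-forcing signals before the requests and the channel are known. Without channel knowledge at the transmitters, the capacity at fixed power is smaller by a factor of order $m/M$. All bounds are proved for arbitrary request distributions.
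\end{abstract}

\section{Introduction}
\label{sec:intro}

Caching popular video on user devices allows a request to be served from nearby storage. The simplest way to use this storage is one-hop D2D delivery, in which no device forwards anything that it receives. Ji, Caire and Molisch \cite{jcm13,jcm15} introduced the throughput-outage trade-off of such networks. Under the protocol model and heavy-tailed requests, they found a per-user throughput of order $M/m$. Coded multicasting \cite{man} gives the same order, and the comparison under a physical channel model was left open in \cite{jcm13}.

Later work supported the view that $M/m$ is the price of using one hop. Combining coded multicasting with spatial reuse does not change the order \cite{jcm16}. Neither do power control and scheduling in the SINR model, when users receive equal throughput \cite{lee}. Better laws were obtained by relaying. Multi-hop routing achieves $\sqrt{M/m}$ \cite{gitzenis,jeon}. Liu, Lau and Caire \cite{llc} combined caching with hierarchical cooperation \cite{olt}, and found the exponent $\min\{\alpha,3\}/2-1$ of $M/m$ in extended networks.

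For $\alpha<3$, the gain in \cite{llc} comes from operating about $m/M$ nodes as one antenna array. The nodes form the array by exchanging data, which the one-hop rule forbids. Caches can also form an array when they hold common content \cite{liulau,manic,hachem}. However, a neighborhood of $O(m/M)$ nodes has room for only $O(1)$ copies of the library, so replication of this kind supports arrays of bounded size.

In this paper we show that the full array gain is available with no data exchange and with only a constant storage overhead. The nodes cache their own antenna outputs, computed and quantized in advance. The obstacle is that these outputs depend on the requests and on the channel, and both are unknown at placement time. We remove the dependence on the requests with a constant-rate storage code in which all users of a group read the same few blocks, whatever they request. We remove the dependence on the channel by sending each stored signal when the fading matches it. The resulting throughput is optimal within a constant factor among all one-hop schemes and, for $\alpha<3$, among all schemes. We also prove that it is polynomially out of reach for whole-file caching, and for every one-hop scheme that lacks channel state information at the transmitters (CSIT).\footnote{Notation: logarithms are base 2, $[m]=\{1,\ldots,m\}$, and $\|\cdot\|$ is the Euclidean or operator norm. Unnumbered constants $c,C>0$ may change from line to line. They depend only on $\alpha$ and, in the outer bounds, on $\epsilon$.}

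Section~\ref{sec:model} defines the model. Section~\ref{sec:ach} gives the achievable trade-off and Section~\ref{sec:outer} the outer bounds. Section~\ref{sec:disc} compares the resulting laws and states their limits. The proofs are in the appendices.

\section{Network Model and Problem Formulation}
\label{sec:model}

The $n$ nodes $u\in\Uc$ form a $\sqrt n\times\sqrt n$ grid with unit spacing. The library $W=(W_1,\ldots,W_m)$ consists of independent uniform files of $F$ bits. The requests $\fsf=(f_u)_{u\in\Uc}$ are i.i.d.\ with an arbitrary distribution $P_r(1)\geq\cdots\geq P_r(m)$. All nodes know $\fsf$ during delivery. They may also share a random variable $\omega$, independent of the files, requests and channel.

\begin{defn}{\bf (Physical model)}
In slot $t$, node $u$ receives
\begin{equation}
Y_u(t)=\sum_{v\neq u}h_{uv}(t)X_v(t)+N_u(t),\qquad h_{uv}(t)=r_{uv}^{-\alpha/2}e^{\mathrm{i}\theta_{uv}(t)}.
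\end{equation}
Here $r_{uv}$ is the distance, $\alpha>2$, the noise is i.i.d.\ $\mathcal{CN}(0,1)$, and the phases are uniform and independent over $(u,v,t)$. Delivery lasts $\tau$ slots, and every node satisfies $\sum_t|X_v(t)|^2\leq\tau P$, where $P\geq1$. We write $\Hm$ for the collection of all channel coefficients.\hfill$\lozenge$
\end{defn}

This is the channel of \cite{olt}. A fixed $P$ gives the extended network. Since $P$ may grow with $n$, the model also covers a network on the unit square.

\begin{defn}{\bf (Cache placement)}
Node $v$ stores an arbitrary function $Z_v$ of $(W,\omega)$, of size at most $MF$ bits, where $M\geq1$. The placement is \emph{whole-file} if each node stores at most $M$ complete files, selected according to $\omega$.\hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Transmission policy)}
In a \emph{one-hop} scheme, $X_v(t)$ is a function of $(Z_v,\fsf,\omega)$ and of all channel coefficients up to slot $t$. In a scheme \emph{with relaying}, it may also depend on $Y_v(1),\ldots,Y_v(t-1)$. In a one-hop scheme \emph{without CSIT}, it depends only on $(Z_v,\fsf,\omega)$. In all cases user $u$ decodes from its received sequence and $(Z_u,\fsf,\omega,\Hm)$.\hfill$\lozenge$
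\end{defn}

\begin{defn}{\bf (Outage-throughput trade-off)}
A scheme selects a set $\Sc=\Sc(\fsf,\omega)$ of served users. Its outage probability is $p_o=1-\EE|\Sc|/n$. Its error probability is the probability that some $u\in\Sc$ fails to decode $W_{f_u}$. A pair $(p,T)$ is achievable if there is a sequence of schemes with $F\to\infty$, $p_o\leq p$, vanishing error probability and $\liminf F/\tau\geq T$. Let $T^*(p)$ be the supremum of such $T$ over one-hop schemes. Define $T^*_{\rm rel}(p)$ likewise with relaying, $T^*_{\rm no}(p)$ for one-hop schemes without CSIT, and $T^*_{\rm wf}(p)$ for one-hop schemes with whole-file placement.\hfill$\lozenge$
\end{defn}

The throughput is thus guaranteed to every served user, whereas \cite{jcm13} averages it over the requests. The request distribution enters our results only through
\begin{equation}
m(p)=\min\Big\{k\geq0:\sum_{f>k}P_r(f)\leq p\Big\},\qquad g(p)=\frac{m(p)}{M},\qquad S(p)=P\,g(p)^{1-\alpha/2}.
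\end{equation}
About $g(p)$ nodes are needed to store the files that cover all but a fraction $p$ of the requests. Up to a constant, $S(p)$ is the total power that a user receives from outside a neighborhood of that size.

\section{Achievable Outage-Throughput Trade-off}
\label{sec:ach}

The scheme caches the $m(p)$ most popular files. It has four components.

{\bf Clustering:} the grid is divided into clusters of $\Theta(g(p))$ nodes. Each cluster serves its own users in a bounded number of batches, of at most $K=\Theta(g(p))$ users each.

{\bf Aligned storage:} the library is encoded into \emph{blocks}, each a $K$-tuple of coded packets indexed by $\ZZ_K$. One array transmission delivers one block, with a different entry going to each user. This is efficient only if the block is useful to all $K$ users at once. The following lemma guarantees that for every request vector.

\begin{lemma}
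\label{lem:code}
For all $m,K\geq1$ there are an integer $q$ and a linear code that maps $m$ files of $q$ packets each to at most $2mq/K$ blocks, with the following property. For every $d=(d_k)_{k\in\ZZ_K}\in[m]^K$ there is a list of at most $2q$ pairs $(\mathsf b,j)$, with $\mathsf b$ a block and $j\in\ZZ_K$, such that for every $k$, file $d_k$ is determined by the entries $\mathsf b[j+k]$ of the listed pairs.\hfill$\square$
\end{lemma}

The code consists of the library together with one multicast message of Maddah-Ali and Niesen \cite{man}, formed at placement time for a population of virtual users that represents every possible request vector. Virtual users have been used before for demand privacy \cite{wan}. The resulting object is related to batch codes \cite{ishai}, with the extra requirement that the recovery sets of all users lie in the same blocks.

{\bf Precoded caching:} each block is modulated and passed through zero-forcing precoders for many random $K\times J$ matrices, where $J=\Theta(K)$. Each of $J$ nodes stores one quantized coordinate of every resulting vector. Quantized precoder outputs are familiar from networks with limited backhaul \cite{simeone}, where they are computed after the messages and the channel are known.

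{\bf Channel matching:} each stored vector is sent in two slots. The slots are chosen so that the sum of the two channel matrices vanishes between clusters and, inside each cluster, is proportional to the matrix for which the vector was computed. This extends the slot pairing of ergodic interference alignment \cite{nazer,niesen}.

\begin{theorem}
\label{thm:ach}
There are constants $c,C>0$, depending only on $\alpha$, such that whenever $g(p)\geq1$ and $n\geq Cg(p)$,
\begin{align}
T^*(p)&\geq c\log(1+S(p)),\label{eq:ach}\\
T^*_{\rm no}(p)&\geq\frac{c}{g(p)}\min\{1,S(p)\}.\label{eq:achno}
\end{align}
For every request vector, both schemes serve all users who request one of the $m(p)$ most popular files.\hfill$\square$
\end{theorem}

The main statement is (\ref{eq:ach}). The bound (\ref{eq:achno}) follows from clustering as in \cite{jcm13}, with file splitting, and is included for comparison. A single link across a cluster has SNR of order $Pg(p)^{-\alpha/2}$, even after all interference is removed. The SNR in (\ref{eq:ach}) is larger by the factor $g(p)$, which is the array gain of a whole cluster.

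\section{Outer Bound}
\label{sec:outer}

Throughout this section, fix $\epsilon>0$ and $p\geq0$ with $p+\epsilon<1$, and write $g=g(p+\epsilon)$ and $S=S(p+\epsilon)$. We assume $n\geq g\geq324/\epsilon$. The constants depend only on $\alpha$ and $\epsilon$.

\begin{theorem}
\label{thm:outer}
For every $\alpha>2$,
\begin{equation}
T^*(p)\leq C\log(1+S).
\end{equation}
If $2<\alpha<3$, then also $T^*_{\rm rel}(p)\leq C\log(1+S)$.\hfill$\square$
\end{theorem}

Theorems~\ref{thm:ach} and \ref{thm:outer} determine the trade-off for every request distribution, up to a constant factor in throughput and a shift of $\epsilon$ in outage. The proof follows the power transfer approach of \cite{olt}. It averages over all local cuts at once and treats each distance scale separately, which avoids logarithmic losses. No separation between caching and channel coding is assumed.

The next two results show that neither CSIT nor the departure from whole-file caching can be dropped.

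\begin{theorem}
\label{thm:nocsit}
For every $\alpha>2$,
\begin{equation}
T^*_{\rm no}(p)\leq\frac Cg\left(\log(1+S)+\log^2(1+S)\right).
\end{equation}
\hfill$\square$
\end{theorem}

\begin{theorem}
\label{thm:wf}
For every $\alpha>2$,
\begin{equation}
T^*_{\rm wf}(p)\leq C\log\left(1+P\,g^{-\min\{\alpha-2,\,\alpha/2\}}\log^2g\right).
\end{equation}
\hfill$\square$
\end{theorem}

\section{Discussion}
\label{sec:disc}

Consider the setting of \cite{jcm13}: Zipf requests with parameter $0<\gamma_r<1$ and a fixed outage probability $0\leq p<1$. The first $k$ files have total probability $O((k/m)^{1-\gamma_r})$. With $\epsilon=(1-p)/2$, both $m(p)$ and $m(p+\epsilon)$ are therefore $\Theta(m)$. Put $\mu=M/m$, and suppose that $1/\mu$ and $n\mu$ exceed suitable constants. Then, uniformly in $P\geq1$,
\begin{equation}
T^*(p)=\Theta\left(\log\left(1+P\mu^{\alpha/2-1}\right)\right).
\end{equation}
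For fixed $P$ the four classes of schemes compare as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
Class of schemes & Optimal per-user throughput\\ \hline
One hop, no CSIT, any placement & $\Theta(\mu^{\alpha/2})$\\
One hop, CSIT, whole-file placement & $O(\mu^{\min\{\alpha-2,\alpha/2\}}\log^2(1/\mu))$\\
One hop, CSIT, any placement & $\Theta(\mu^{\alpha/2-1})$\\
Relaying, CSIT, any placement, $\alpha<3$ & $\Theta(\mu^{\alpha/2-1})$\\ \hline
\end{tabular}
\end{center}

Without CSIT, simple clustering is order-optimal whenever $S$ is bounded. No combination of coded placement, coded multicasting and physical-layer coding improves its order. If the power is set so that $S=\Theta(1)$, the capacity is $\Theta(M/m)$, which gives the law of \cite{jcm13} an information-theoretic meaning. With CSIT and the same power, the one-hop capacity is $\Theta(1)$.

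The equivalence between one hop and relaying does not extend to $\alpha>3$. In that range multi-hop routing at fixed power achieves order $\sqrt\mu$ \cite{llc}, which exceeds $\mu^{\alpha/2-1}$.

The gain does not rely on users requesting the same data. To model asynchronous streaming as in \cite{jcm13}, cut each file into $L_0$ segments and let each user request a uniformly chosen segment of its file. This replaces $(m,M)$ by $(mL_0,ML_0)$ and changes $g(p)$ by at most $1/M$. The laws above therefore hold uniformly in $L_0$.

Theorem~\ref{thm:ach} is a capacity result, and the scheme is not practical as it stands. It needs global channel knowledge and independently fading phases. The number of packets in Lemma~\ref{lem:code} is doubly exponential in $K$, and slot matching adds a very long delay. We do not know whether short files suffice, or whether uncoded placement of file fragments can attain (\ref{eq:ach}). Without CSIT, our bounds differ by a factor $\log^2S$ when $S$ is large.

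\appendices

\section{Proof of Lemma~\ref{lem:code}}

Let $I=[m]^K\times\ZZ_K$ be the set of virtual users. Virtual user $i=(d,k)$ requests file $f(i)=d_k$. Put $\kappa=|I|/m$ and $q=K\binom{|I|}{\kappa}$. Label the packets of file $f$ as $w(f,a,A)$, where $a\in\ZZ_K$ and $A\subseteq I$ has size $\kappa$. The code contains these $mq$ packets and the parities
\begin{equation}
z(a,B)=\bigoplus_{i\in B}w\big(f(i),a,B\setminus\{i\}\big),\qquad a\in\ZZ_K,\quad B\subseteq I,\quad|B|=\kappa+1.
\end{equation}
There are $q(|I|-\kappa)/(\kappa+1)\leq q(m-1)$ parities, so there are at most $2mq$ coded packets. Call $(f,a,A)$ or $(a,B)$ the \emph{name} of the packet.

Let $\mathcal N(i)$ consist of the names whose set $A$ or $B$ contains $i$. Then
\begin{equation}
|\mathcal N(i)|=mK\binom{|I|-1}{\kappa-1}+K\binom{|I|-1}{\kappa}=q+q(1-1/m)\leq2q.
\end{equation}
The packets named in $\mathcal N(i)$ determine file $f(i)$. If $i\in A$, then $w(f(i),a,A)$ is one of them. If $i\notin A$, then $z(a,A\cup\{i\})$ is one of them, and so is each of its summands other than $w(f(i),a,A)$.

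Let $j\in\ZZ_K$ act on $I$ by $(d,k)+j=(d,k+j)$, and on names by
\[
(f,a,A)+j=(f,a+j,A+j),\qquad(a,B)+j=(a+j,B+j).
\]
Because of the coordinate $a$, every orbit has exactly $K$ names. Each orbit defines a block $\mathsf b$: if $x_{\mathsf b}$ is its name with $a=0$, then $\mathsf b[j]$ is the packet named $x_{\mathsf b}+j$. There are at most $2mq/K$ blocks.

Given $d$, list the pairs $(\mathsf b,j)$ with $x_{\mathsf b}+j\in\mathcal N(d,0)$. There are at most $2q$ of them. The names of the entries $\mathsf b[j+k]$ form the set $\mathcal N(d,0)+k=\mathcal N(d,k)$, so these entries determine file $d_k$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:ach}}

Users with $f_u>m(p)$ are declared in outage and are treated as if they requested file 1. This gives $p_o\leq p$. We may therefore assume $m=m(p)$ and handle an arbitrary request vector. In this appendix $g=m/M$ and $S=Pg^{1-\alpha/2}$.

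\subsection{Random matrices}

Let $Q\geq2$, and let $G$ be a $K\times J$ matrix of independent uniform $Q$-th roots of unity. Call $G$ \emph{good} if $\|GG^*/J-\mathrm{Id}\|\leq1/2$. There is an absolute integer $C_1\geq1$ such that, for $J=C_1K$ and all $K$ and $Q$,
\begin{equation}
\label{eq:good}
\Pr(G\text{ is not good})\leq0.01.
\end{equation}
This follows from the standard net argument \cite[Section 4.6]{vershynin}. For a unit vector $y\in\mathbb C^K$, the $J$ entries of $y^*G$ are independent and have second moment 1. By Hoeffding's inequality they are sub-Gaussian with an absolute constant. Bernstein's inequality then gives $|y^*(GG^*/J-\mathrm{Id})y|\leq1/4$, except with probability $2e^{-cJ}$ for an absolute $c$. The unit sphere has a $1/4$-net of at most $9^{2K}$ points. The norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net. A union bound proves (\ref{eq:good}).

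\subsection{Placement}

We use integers $K$, $b\geq1$ and $Q$, fixed below, and put $J=C_1K$ and $D=2^b$. The length $\ell$ is a multiple of 3 and tends to infinity with all other parameters fixed. The abbreviation w.h.p.\ refers to this limit. All estimates hold for every fixed library and request vector.

Apply Lemma~\ref{lem:code} with packets of $b\ell/3$ bits, so that
\begin{equation}
\label{eq:F}
F=qb\ell/3.
\end{equation}
Encode each coded packet into $\ell$ symbols from $\{0,\ldots,D-1\}$, using a code of minimum distance at least $\ell/6$. Such a code exists by the Gilbert--Varshamov bound, since the $D$-ary entropy of $1/6$ is less than $2/3$. A block thus becomes a sequence of vectors $s_1,\ldots,s_\ell\in\{0,\ldots,D-1\}^K$.

For each block and each position $\nu\in[\ell]$, draw an independent matrix $G_\nu$ as above, as part of $\omega$. Put
\begin{equation}
x_\nu=\sqrt J\,G_\nu^*(G_\nu G_\nu^*)^{-1}s_\nu
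\end{equation}
if $G_\nu$ is good, and $x_\nu=0$ otherwise. In the good case $G_\nu x_\nu/\sqrt J=s_\nu$. In both cases $\|x_\nu\|^2\leq2\|s_\nu\|^2\leq2D^2K$. Permuting the columns of $G_\nu$ permutes the entries of $x_\nu$. Hence each entry has second moment at most $2D^2K/J\leq2D^2$.

Round every real and imaginary part of $x_\nu$ to one of the two adjacent multiples of $1/20$, independently and without bias. Call the result $\hat x_\nu$. Given $G_\nu$, the entries of $\hat x_\nu-x_\nu$ are independent, with mean zero and variance at most $1/800$. Every entry $\hat x_{\nu,v}$ satisfies
\begin{equation}
\label{eq:moment}
\EE|\hat x_{\nu,v}|^2\leq3D^2,\qquad|\hat x_{\nu,v}|\leq D\sqrt{2K}+1.
\end{equation}

A \emph{server set} is an ordered set of $J$ nodes. Its $v$-th node stores $\hat x_{\nu,v}$ for all blocks and positions. It uses a prefix code that spends $O(\log(2+|z|))$ bits on the Gaussian integer $z=20\hat x_{\nu,v}$. By (\ref{eq:moment}) and Jensen's inequality, the expected length of an entry is at most $C_2b$, with $C_2$ absolute. The lengths are bounded and independent over positions. Hence, w.h.p., each node needs at most
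\[
\frac{2mq}{K}\cdot2C_2b\ell=\frac{12C_2mF}{K}
\]
bits. We take $K=\lceil12C_2g\rceil$, so that this is at most $MF$. An overflowing cache is truncated and counted as an error.

Let $L=\lceil\sqrt{2J}\rceil$, so that $L^2\leq6J$. The assumption $n\geq Cg$ ensures $\sqrt n\geq L$. Partition each side of the grid into intervals of between $L$ and $2L$ nodes. The resulting rectangles are the clusters. Each has between $2J$ and $24J$ nodes, and diameter at most $3L$.

Choose two disjoint server sets in each cluster. The first serves all users of the cluster outside it, and the second serves the members of the first. The users of a cluster can then be divided into $C_3=24C_1+2$ batches of at most $K$ users, each batch being disjoint from its server set. Give the users of a batch distinct indices $k\in\ZZ_K$, and assign file 1 to the unused indices.

\subsection{Delivery}

Lemma~\ref{lem:code} gives each batch a list of at most $2q$ pairs $(\mathsf b,j)$. Delivery has $2qC_3$ rounds. In a round, every cluster handles one listed pair of one batch, or is idle. The aim is to deliver $\mathsf b[j+k]$ to the user with index $k$. We describe one round.

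Call $(u,v)$ \emph{wanted} if $u$ is in the current batch of some cluster and $v$ is in the server set of that batch. Put $\eta=(3L)^{-\alpha/2}$. For a wanted pair choose $\psi_{uv}\in[0,\pi/2]$ with $r_{uv}^{-\alpha/2}\cos\psi_{uv}=\eta$. For every other pair put $\psi_{uv}=\pi/2$.

The round has a first part of $2\ell$ slots and a second part of $3\ell$ slots. The \emph{type} of slot $t$ is the array $\Phi(t)=(\Phi_{uv}(t))_{u\neq v}$. In the first part, $\Phi_{uv}(t)$ is the $Q$-th root of unity nearest to $e^{\mathrm i(\theta_{uv}(t)-\psi_{uv})}$. In the second part it is the one nearest to $e^{\mathrm i(\theta_{uv}(t)+\psi_{uv})}$. The types are i.i.d.\ and uniform. If a slot $t$ of the first part and a slot $t'$ of the second have the same type $\Phi$, then
\begin{equation}
\label{eq:match}
\left|h_{uv}(t)+h_{uv}(t')-2\eta\,\Phi_{uv}\,1\{(u,v)\text{ is wanted}\}\right|\leq2\pi/Q.
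\end{equation}

In each slot $t$ of the first part, each cluster forms a $K\times J$ matrix $G(t)$. If user $u$ has index $k$, then row $j+k$ of $G(t)$ consists of the entries $\Phi_{uv}(t)$, with $v$ ranging over the server set. The remaining rows are drawn uniformly, using $\omega$. Thus the matrices $G(t)$ are i.i.d.\ and uniform.

The cluster selects the first position $\nu$ of block $\mathsf b$ that has not been sent in this round and has $G_\nu=G(t)$. Its $v$-th server transmits $\beta\hat x_{\nu,v}$, where
\[
\beta^2=\frac{400}{\eta^2J}.
\]
If there is no such position, the cluster is silent. In each slot $t'$ of the second part, the whole network repeats the signals of the first slot of the first part that has type $\Phi(t')$ and has not yet been repeated, if there is one. These rules are causal, and no node uses a received signal.

The number of possible matrices and types does not depend on $\ell$. Each matrix occurs $(1+o(1))\ell Q^{-KJ}$ times among the $G_\nu$ of the block, and $(2+o(1))\ell Q^{-KJ}$ times among the $G(t)$, w.h.p. So every position is sent w.h.p. In the same way, every slot of the first part is repeated w.h.p.

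Suppose that position $\nu$ is sent in slots $t$ and $t'$, and that $G_\nu$ is good. By (\ref{eq:match}), the user $u$ with index $k$ obtains
\begin{equation}
\frac{Y_u(t)+Y_u(t')}{2\eta\beta\sqrt J}=s_\nu[j+k]+\xi_\nu+\zeta_\nu,\qquad
\xi_\nu=\frac{\big(G_\nu(\hat x_\nu-x_\nu)\big)[j+k]}{\sqrt J}+\frac{N_u(t)+N_u(t')}{2\eta\beta\sqrt J}.
\end{equation}
The term $\zeta_\nu$ collects the mismatch in (\ref{eq:match}), including the residual interference from all other clusters. By (\ref{eq:moment}),
\[
|\zeta_\nu|\leq\frac{\pi n(D\sqrt{2K}+1)}{Q\eta\sqrt J}.
\]
We fix $Q$ so that this is less than $1/4$. None of our constants depends on $Q$.

We have $\EE|\xi_\nu|^2\leq1/800+1/800$, so $\Pr(|\xi_\nu|\geq1/4)\leq0.04$. Rounding recovers $s_\nu[j+k]$ unless $G_\nu$ is not good or $|\xi_\nu|\geq1/4$. This event has probability at most $0.05$. The choice of slots does not depend on the noise, so these events are independent over $\nu$; for a position that is not sent twice, define $\xi_\nu$ with fresh noise. Since $0.05<1/12$, w.h.p.\ fewer than $\ell/12$ symbols are wrong, and the user decodes $\mathsf b[j+k]$. The numbers of users and rounds do not depend on $\ell$. By Lemma~\ref{lem:code}, all users recover their files w.h.p.

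\subsection{Power and throughput}

The rounds occupy $\tau_0=10C_3q\ell$ slots. By (\ref{eq:moment}) and the law of large numbers, w.h.p.\ each node spends energy at most $8\beta^2D^2\ell$ per round. Its total energy is then at most
\[
2\beta^2D^2\tau_0=P\tau_0D^2/\sigma,\qquad\text{where }\sigma=\eta^2JP/800.
\]
We append idle slots to reach $\tau=\lceil\tau_0\max\{1,D^2/\sigma\}\rceil$. A node that would exceed its energy budget stops transmitting, which happens with vanishing probability. By (\ref{eq:F}), the throughput is
\[
\frac{b}{30C_3}\min\{1,\sigma/4^b\}.
\]
With $b=\max\{1,\lfloor\frac12\log\sigma\rfloor\}$ this is at least $c\log(1+\sigma)$. Finally, $L^2\leq6J$ and $J\leq Cg$ give $\sigma\geq cPJ^{1-\alpha/2}\geq cS$. This proves (\ref{eq:ach}).

\subsection{The scheme without CSIT}

Form clusters as above, now with $L=\lceil\sqrt g\rceil$. Split every file evenly among the nodes of each cluster. Each node then has to send at most $F$ bits, and each cluster at most $4L^2F$ bits.

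Color the clusters by the parities of their two coordinates, and activate one color at a time. In an active cluster, use one link at a time, with power $gP$ and an independent Gaussian codebook. The $i$-th ring of other active clusters has at most $8i$ members, at distance at least $(2i-1)L$. Treating interference as noise therefore supports the rate
\[
R=\log\left(1+\frac{gP(3L)^{-\alpha}}{1+CgPL^{-\alpha}}\right)\geq c\min\{1,S\}.
\]
Delivery takes $\tau=16L^2F/R$ slots. A node spends energy at most $(1+o(1))gPF/R<\tau P$ w.h.p. This proves (\ref{eq:achno}).\hfill$\blacksquare$

\section{Two Lemmas for the Outer Bounds}

From now on $g$ and $S$ are as in Section~\ref{sec:outer}. Fix a sequence of schemes with $p_o\leq p$, $F\to\infty$ and error probability $\delta\to0$. Let $\rho$ be the largest power of two with $81\rho^2\leq\epsilon g/4$. Then $\rho\geq1$, $\rho^2\leq n$ and $\rho^2\geq cg$. We will use the inequalities
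\begin{equation}
\label{eq:concave}
x\log(1+y)\leq\log(1+xy)\quad(0\leq x\leq1),\qquad\log(1+xy)\leq x\log(1+y)\quad(x\geq1).
\end{equation}

Let $m'=m(p+\epsilon)=gM$ and $\Tc=\{f:f\geq m'\}$. By the definition of $m'$, we have $P_r(\Tc)>p+\epsilon$. Since $P_r$ is non-increasing, $P_r(f)\leq1/m'$ on $\Tc$. The set $\Sc'=\{u\in\Sc:f_u\in\Tc\}$ satisfies
\begin{equation}
\label{eq:served}
\EE|\Sc'|\geq\epsilon n.
\end{equation}

The first lemma says that nearby caches cannot supply these users.

\begin{lemma}
\label{lem:need}
Let the sets $\Bc_i$ partition $\Uc$, and let $\Ac_i\supseteq\Bc_i$ satisfy $|\Ac_i|\leq\epsilon g/4$. Let $O_i$ be observations with the following property. For every value of $(\fsf,\omega)$ and every $u\in\Bc_i\cap\Sc$, the file $W_{f_u}$ can be estimated from $(O_i,Z_{\Ac_i})$ with error probability no larger than that of user $u$. Then
\[
\sum_iI(W;O_i\mid Z_{\Ac_i},\fsf,\omega)\geq nF(\epsilon/2-\delta-1/F).
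\]
\end{lemma}

\begin{IEEEproof}
Fix $i$ and a value of $\omega$, and put $\iota_f=I(W_f;Z_{\Ac_i}\mid W_1,\ldots,W_{f-1})$. Then $\sum_f\iota_f\leq|\Ac_i|MF\leq\epsilon m'F/4$. Since the files are independent, every set $E\subseteq[m]$ satisfies $I(W_E;Z_{\Ac_i})\leq\sum_{f\in E}\iota_f$.

Let $E_i=\{f_u:u\in\Bc_i\cap\Sc'\}$. Averaging over the requests gives
\[
\EE\sum_{f\in E_i}\iota_f\leq|\Bc_i|\sum_{f\in\Tc}P_r(f)\iota_f\leq\epsilon|\Bc_i|F/4.
\]
The difference $|\Bc_i\cap\Sc'|-|E_i|$ is at most the number of pairs of users in $\Bc_i$ who request the same file of $\Tc$. Its mean is at most $|\Bc_i|^2/(2m')\leq\epsilon|\Bc_i|/8$, because $M\geq1$. With (\ref{eq:served}) we obtain
\[
\sum_iH(W_{E_i}\mid Z_{\Ac_i},\fsf,\omega)\geq\epsilon nF(1-1/4-1/8)\geq\epsilon nF/2.
\]
Fano's inequality, applied to each user separately, gives $\sum_iH(W_{E_i}\mid O_i,Z_{\Ac_i},\fsf,\omega)\leq n(1+\delta F)$. Subtracting proves the lemma.
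\end{IEEEproof}

The second lemma bounds what a set of links can carry. The inputs may be correlated and may depend on the channel. Below, $\lambda$ ranges over $1,2,4,\ldots$.

\begin{lemma}
\label{lem:energy}
Condition on a value of $(\fsf,\omega)$, and let $\Lc$ be a set of ordered pairs of distinct nodes. Let $\phi_\lambda$ be the fraction of nodes that belong to some $(u,v)\in\Lc$ with $\lambda\leq r_{uv}<2\lambda$. Put
\[
V_u(t)=\sum_{v:(u,v)\in\Lc}h_{uv}(t)X_v(t),\qquad
\Lambda(\Lc)=\frac1{n\tau}\sum_{u,t}\EE\log\left(1+\EE\big[|V_u(t)|^2\mid\Hm\big]\right).
\]
Then
\begin{equation}
\label{eq:energy}
\Lambda(\Lc)\leq\log\Big(1+CP\Big(\sum_\lambda\sqrt{\phi_\lambda}\,\lambda^{1-\alpha/2}\Big)^2\Big)+C\log(1+P)\sum_\lambda\phi_\lambda e^{-\lambda^2/2}.
\end{equation}
In particular, if all pairs in $\Lc$ are at distance at least $R$, where $R\geq1$ is a power of two, then
\begin{equation}
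\label{eq:far}
\Lambda(\Lc)\leq C\log(1+PR^{2-\alpha}).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix $\lambda$, and tile the grid by squares of $\lambda\times\lambda$ nodes, truncated at the boundary. The pairs of scale $\lambda$ join each square to at most 25 squares. For two such squares and a slot $t$, consider the matrix of the coefficients $h_{uv}(t)$ of these pairs, with zeros elsewhere. It has at most $\lambda^2$ rows and columns. Its entries are independent, have mean zero, and have modulus at most $\lambda^{-\alpha/2}$.

A real $N\times N$ matrix with independent mean-zero entries bounded by 1 has norm at most $C(\sqrt N+x)$ with probability at least $1-2e^{-x^2}$, for every $x>0$ \cite[Theorem 4.4.5]{vershynin}. Apply this to the real and imaginary parts, with $x=2\lambda$. Our matrix then has norm at most $C\lambda^{1-\alpha/2}$, except with probability $e^{-\lambda^2}$. Call it \emph{regular} if this bound holds.

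Write $V_u=V_u^0+\sum_\lambda V_{u,\lambda}$. Here $V_u^0$ comes from the regular matrices of all scales, and $V_{u,\lambda}$ from the irregular matrices of scale $\lambda$. Let $y_u$, $y_u^0$ and $y_{u,\lambda}$ be the respective second moments given $\Hm$. Since $\sum_\lambda1/\lambda\leq2$, the Cauchy--Schwarz inequality gives $y_u\leq2y_u^0+4\sum_\lambda\lambda y_{u,\lambda}$. Hence
\begin{equation}
\label{eq:split}
\log(1+y_u)\leq\log(1+2y_u^0)+\sum_\lambda\log(1+4\lambda y_{u,\lambda}).
\end{equation}

Group the regular matrices of scale $\lambda$ by the 25 possible offsets between squares. Matrices with the same offset occupy disjoint rows and columns, so together the regular matrices form an operator of norm at most $C\lambda^{1-\alpha/2}$. This operator acts on at most $n\phi_\lambda$ inputs, whose total energy is at most $n\phi_\lambda\tau P$. Minkowski's inequality gives
\[
\frac1{n\tau}\sum_{u,t}\EE\,y_u^0(t)\leq CP\Big(\sum_\lambda\sqrt{\phi_\lambda}\,\lambda^{1-\alpha/2}\Big)^2.
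\]
By Jensen's inequality, the first term of (\ref{eq:split}) contributes at most the first term of (\ref{eq:energy}).

The variable $y_{u,\lambda}(t)$ can be nonzero for only $n\phi_\lambda$ nodes $u$. For each of them it is nonzero with probability at most $\delta_\lambda=\min\{1,25e^{-\lambda^2}\}$. The sum $V_{u,\lambda}$ involves a fixed set of at most $25\lambda^2$ inputs, with coefficients of modulus at most 1. So the time average of $\EE\,y_{u,\lambda}(t)$ is at most $625\lambda^4P$. We apply Jensen's inequality on the event that the variable is nonzero, and use that $x\log(1+y/x)$ increases with $x$. This gives
\[
\frac1\tau\sum_t\EE\log(1+4\lambda y_{u,\lambda}(t))\leq\delta_\lambda\log\Big(1+\frac{2500\lambda^5P}{\delta_\lambda}\Big)\leq Ce^{-\lambda^2/2}\log(1+P),
\]
where the last step uses $P\geq1$. This proves (\ref{eq:energy}).

For (\ref{eq:far}), we have $\phi_\lambda=0$ when $\lambda<R$. The two sums in (\ref{eq:energy}) are then at most $CR^{1-\alpha/2}$ and $CR^{2-\alpha}$, and (\ref{eq:concave}) completes the proof.
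\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:outer}}

We apply Lemma~\ref{lem:need} with $O_i=(Y_{\Bc_i},\Hm)$. For one-hop schemes, each $\Bc_i$ is a single user, and $\Ac_i$ is the set of nodes at distance less than $\rho$ from that user. For schemes with relaying, the sets $\Ac_i=\Bc_i$ are the squares of a $\rho\times\rho$ tiling. In both cases $|\Ac_i|\leq4\rho^2\leq\epsilon g/4$. Let $\Lc$ consist of the pairs $(u,v)$ with $u\in\Bc_i$ and $v\notin\Ac_i$ for some $i$.

In both cases, the inputs $X_v(t)$ with $v\in\Ac_i$ are determined by $(Z_{\Ac_i},\fsf,\omega,\Hm)$ and the past outputs of $\Bc_i$. Their contribution can therefore be subtracted from $Y_u(t)$, which leaves $V_u(t)+N_u(t)$. The channel $\Hm$ is independent of $W$. The chain rule and the Gaussian bound on differential entropy give, for each value of $(\fsf,\omega)$,
\[
I(W;O_i\mid Z_{\Ac_i})\leq\sum_t\sum_{u\in\Bc_i}\EE\log\left(1+\EE\big[|V_u(t)|^2\mid\Hm\big]\right).
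\]
Summing over $i$ and using Lemma~\ref{lem:need}, we obtain
\begin{equation}
\label{eq:cut}
\frac F\tau\left(\frac\epsilon2-o(1)\right)\leq\EE\,\Lambda(\Lc).
\end{equation}

For one-hop schemes, (\ref{eq:far}) gives $\Lambda(\Lc)\leq C\log(1+P\rho^{2-\alpha})$.

With relaying, a node in a pair of scale $\lambda$ lies at distance less than $2\lambda$ from a line that separates two squares. There are at most $2\sqrt n/\rho$ such lines, so $\phi_\lambda\leq\min\{1,8\lambda/\rho\}$. For $2<\alpha<3$ it follows that
\[
\sum_\lambda\sqrt{\phi_\lambda}\,\lambda^{1-\alpha/2}\leq\sqrt{8/\rho}\sum_{\lambda<\rho}\lambda^{(3-\alpha)/2}+\sum_{\lambda\geq\rho}\lambda^{1-\alpha/2}\leq C\rho^{1-\alpha/2}.
\]
Also $\sum_\lambda\phi_\lambda e^{-\lambda^2/2}\leq C/\rho\leq C\rho^{2-\alpha}$. So (\ref{eq:energy}) and (\ref{eq:concave}) again give $\Lambda(\Lc)\leq C\log(1+P\rho^{2-\alpha})$.

Since $P\rho^{2-\alpha}\leq CS$, both claims follow from (\ref{eq:cut}).\hfill$\blacksquare$

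\section{Proof of Theorem~\ref{thm:nocsit}}

As in Sato's bound \cite{sato}, we use that each user's error probability depends only on its own channel. We construct one observation of small capacity from which every user of a square can be simulated. The construction is a far-field expansion of the kind used in multipole methods \cite{fmm}.

Let $\Bc$ be a square of the $\rho\times\rho$ tiling. Write node positions as complex numbers $z_v$, with the origin at the center of the square. Then $|z_u|\leq\rho$ for $u\in\Bc$. Let $\Ac=\{v:|z_v|<4\rho\}$, so that $|\Ac|\leq81\rho^2\leq\epsilon g/4$.

Write $(1-z)^{-\alpha/2}=\sum_{l\geq0}a_lz^l$ and $\sigma_0^{-2}=\sum_{l\geq0}a_l^24^{-l}<\infty$. Let $\vartheta_v(t)$ be i.i.d.\ uniform phases, and let $N^{(l)}(t)$ be i.i.d.\ $\mathcal{CN}(0,1)$. The observation $O$ consists of all the $\vartheta_v(t)$ and of
\begin{equation}
O^{(l)}(t)=\sum_{v\notin\Ac}e^{\mathrm i\vartheta_v(t)}|z_v|^{-\alpha/2}\Big(\frac{2\rho}{z_v}\Big)^lX_v(t)+\sigma_0N^{(l)}(t),\qquad l\geq0.
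\end{equation}
For $u\in\Bc$,
\[
\sum_{l\geq0}a_l\Big(\frac{z_u}{2\rho}\Big)^lO^{(l)}(t)=\sum_{v\notin\Ac}e^{\mathrm i\vartheta_v(t)}|z_v|^{-\alpha/2}\Big(1-\frac{z_u}{z_v}\Big)^{-\alpha/2}X_v(t)+\tilde N_u(t),
\]
where $\tilde N_u(t)$ is white Gaussian noise of variance at most 1. The coefficient of $X_v(t)$ has modulus $r_{uv}^{-\alpha/2}$. For fixed $u$, the phases of these coefficients are i.i.d.\ and uniform.

Now add independent noise to bring the variance to 1. Draw all remaining channel coefficients independently, and add the signals of the nodes in $\Ac$, which are computable from $Z_\Ac$. Without CSIT the inputs do not depend on the channel. So the simulated output and channel have the same joint law with $W$ as the true $(Y_u,\Hm)$. Running the decoder of $u$ shows that $O$ satisfies the hypothesis of Lemma~\ref{lem:need}.

The phases $\vartheta_v(t)$ are independent of the inputs, so cross terms vanish in the power of $O^{(l)}$. Its average signal power is at most
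\[
4^{-l}P\sum_{v\notin\Ac}|z_v|^{-\alpha}\leq C4^{-l}P\rho^{2-\alpha}\leq C4^{-l}S.
\]
The capacity bound for parallel Gaussian channels gives
\[
I(W;O\mid Z_\Ac,\fsf,\omega)\leq\tau\sum_{l\geq0}\log(1+C4^{-l}S)\leq C\tau\left(\log(1+S)+\log^2(1+S)\right).
\]
There are at most $4n/\rho^2\leq Cn/g$ squares. Summing over them and applying Lemma~\ref{lem:need} proves the theorem.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:wf}}

Let $R$ be the power of two with $g\leq R<2g$. Fix $\omega$, and call $v$ a \emph{holder} of $f$ if it stores $W_f$. Let $w_u(f)$ be the sum of $r_{uv}^{-\alpha/2}$ over the holders $v$ of $f$ with $\rho\leq r_{uv}<R$.

The files of $\Tc$ stored by any one node have total probability at most $M/m'=1/g$. So the probability that $f_u\in\Tc$ has a holder at distance less than $\rho$ from $u$, including $u$ itself, is at most $4\rho^2/g\leq\epsilon/4$. For the same reason,
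\[
\sum_{f\in\Tc}P_r(f)w_u(f)\leq\frac1g\sum_{v:\rho\leq r_{uv}<R}r_{uv}^{-\alpha/2}\leq\frac Cg\sum_{\rho\leq\lambda<R}\lambda^{2-\alpha/2}=:\bar w.
\]
The last sum has $O(\log g)$ terms, and each is at most $\max\{\rho^{2-\alpha/2},R^{2-\alpha/2}\}$. Hence
\begin{equation}
\label{eq:wbar}
\bar w^2\leq Cg^{-\min\{\alpha-2,\,\alpha/2\}}\log^2g.
\end{equation}
Call $u\in\Sc'$ \emph{ordinary} if $f_u$ has no holder at distance less than $\rho$ and $w_u(f_u)\leq4\bar w/\epsilon$. By (\ref{eq:served}) and Markov's inequality, the expected number of ordinary users is at least $\epsilon n/2$.

Reveal to an ordinary user $u$ all files except $W_{f_u}$. It can then subtract the signals of all nodes that do not hold $f_u$, and its own cache tells it nothing more. What remains is $V_u^{\rm near}+V_u^{\rm far}+N_u$, where the first two terms come from the holders at distance less than $R$ and at least $R$.

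By Minkowski's inequality, $V_u^{\rm near}$ has average power at most $Pw_u(f_u)^2\leq CP\bar w^2$. The far terms are covered by (\ref{eq:far}), with $\Lc=\{(u,v):v\text{ holds }f_u,\ r_{uv}\geq R\}$. This set is fixed once $(\fsf,\omega)$ is given. We apply Fano's inequality and the Gaussian entropy bound to each ordinary user, and use $\log(1+2x+2y)\leq2\log(1+x)+2\log(1+y)$. Summing over these users and averaging over $(\fsf,\omega)$ gives
\[
nF(\epsilon/2-\delta-1/F)\leq Cn\tau\left(\log(1+P\bar w^2)+\log(1+PR^{2-\alpha})\right).
\]
The theorem follows from (\ref{eq:wbar}) and $R\geq g$.\hfill$\blacksquare$

\end{document}
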